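\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm, fullpage, enumitem, hyperref}
\usepackage[noabbrev, capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ns}{N^\circ_\alpha}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Sharp thresholds in the classification of\\equiangular lines with a fixed angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
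We show that $\alpha_0 = 1/(1+3\sqrt2)$ is the exact threshold for the standard construction of equiangular lines with angle $\arccos\alpha$ to be optimal up to an additive constant. For all $\alpha \ge \alpha_0$, one absolute constant works in every dimension. For a dense set of $\alpha < \alpha_0$, the standard construction gives $d$ lines in $\R^d$, and we find $d + 2^{\sqrt{\log_2 d}}$ for all large $d$. We also determine all angles that admit only finitely many nonstandard systems, solving a problem of Gossett, Jiang, Teets and Wellner. For $\alpha = 1/5$, the largest nonstandard system has exactly $2486$ lines.
\end{abstract}

\section{Introduction} \label{sec:intro}

Lines through the origin of $\R^d$ are \emph{equiangular} when all pairs meet at one and the same angle. In 1973, Lemmens and Seidel \cite{LS73} asked for the largest number $N_\alpha(d)$ of such lines with angle $\arccos\alpha$, where $0 < \alpha < 1$, and they found it for $\alpha = 1/3$. For $\alpha = 1/5$, Neumaier \cite{N89} settled large $d$, Cao, Koolen, Lin and Yu \cite{CKLY22} settled $d \ge 23$, and the last open dimensions are treated in a recent preprint of Djaljapayan, Liao and Yu \cite{DLY26}. Gossett, Jiang, Teets and Wellner \cite{GJTW26} handled $\alpha = 1/(1+2\sqrt2)$ in all dimensions by classifying every system with that angle. In this paper we find out how far such results can extend.

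Throughout, $\alpha$ and $\lambda$ are related by
\[
    \lambda = \frac{1-\alpha}{2\alpha}.
\]
Let $k = k(\lambda)$ be the least order of a graph with spectral radius $\lambda$, and put $k = \infty$ if there is no such graph. A standard construction, recalled in \cref{sec:main}, produces
\[
    \Ns(d) = \begin{cases}
        \max(d, \floor{k(d-1)/(k-1)}) & \text{if } k < \infty, \\
        d & \text{if } k = \infty
    \end{cases}
\]
lines in $\R^d$. Jiang and Polyanskii \cite{JP20} conjectured that $N_\alpha(d) = \Ns(d) + O_\alpha(1)$ for every $\alpha$. When $k < \infty$, Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ21} proved that $N_\alpha(d) = \Ns(d)$ for large $d$. When $k = \infty$, the conjecture is false in general, and earlier work gives the following picture.

\begin{center}
    \begin{tabular}{lll}
        $\lambda$ with $k(\lambda) = \infty$ & $N_\alpha(d) - d$ & \\
        \hline
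        $\lambda \le \sqrt{2+\sqrt5} \approx 2.058$ & $O_\alpha(1)$ & Jiang and Polyanskii \cite{JP20} \\
        $\lambda < 3/\sqrt2 \approx 2.121$ & $O_\alpha(1)$ & Ge and Liu \cite{GL25} \\
        any $\lambda$ & $O_\alpha(d/\log\log d)$ & Jiang et al.\ \cite{JTYZZ21} \\
        $\lambda = 2\sqrt{u^2+1}-1$, integer $u \ge 10^5$ & $\Omega(\log\log d)$ & Schildkraut \cite{S23}
    \end{tabular}
\end{center}

Five orders of magnitude separate the positive results from the counterexamples. We close this gap. Set $\alpha_0 = 1/(1+3\sqrt2)$, which corresponds to $\lambda = 3/\sqrt2$.

\begin{theorem} \label{thm:main}
    \leavevmode
    \begin{enumerate}[label=(\alph*)]
        \item There is an absolute constant $C$ such that, for every $\alpha \ge \alpha_0$ and every $d \ge 1$,
        \[
            \Ns(d) \le N_\alpha(d) \le \Ns(d) + C.
        \]
        \item For a dense set of $\alpha \in (0, \alpha_0)$, we have $\Ns(d) = d$ for every $d$, while
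        \[
            N_\alpha(d) \ge d + 2^{\sqrt{\log_2 d}} \quad\text{for all sufficiently large } d.
        \]
    \end{enumerate}
\end{theorem}

Part (b) is the substance of the theorem. It shows that the conjecture fails in every interval below $\alpha_0$, by more than any power of $\log d$. Part (a) adds to the result of Ge and Liu only the endpoint and the independence of $C$ from $\alpha$.

Our other results concern the systems themselves, and are best stated for graphs. Write $A(G)$ for the adjacency matrix of $G$, $\lambda_1(G)$ for its spectral radius, and $S(G) = J - I - 2A(G)$ for its Seidel matrix. \emph{Switching} $G$ at a vertex set $U$ exchanges edges and non-edges between $U$ and its complement. Subgraphs are induced unless we say otherwise.

\begin{definition}[Admissible, standard and exceptional graphs]
    Fix $\alpha$. A graph $G$ is \emph{admissible} if $S(G) + I/\alpha \succeq 0$. It is \emph{standard} if some switching of $G$ has spectral radius at most $\lambda$. It is \emph{exceptional} if it is admissible but not standard.
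\end{definition}

Equiangular line systems correspond to switching classes of admissible graphs \cite{vLS66}. The standard graphs are admissible, and they form the class written $\langle\mathcal{G}(\lambda)\rangle_\pm$ in \cite{GJTW26}. The classification in that paper is a finite list of all exceptional graphs for $\lambda = \sqrt2$, and the paper ends by asking for which $\alpha$ this list is finite. We give a complete answer. Let $\beta_m$ be the largest root of $x^{m+1} = 1 + x + \dots + x^{m-1}$, and set $\mu_m = \beta_m^{1/2} + \beta_m^{-1/2}$.

\begin{theorem} \label{thm:finite}
    There are only finitely many exceptional graphs if and only if $\lambda < \sqrt{2+\sqrt5}$ and $\lambda \notin \{\mu_2, \mu_3, \dots\}$.
\end{theorem}

For $\alpha = 1/5$, finiteness is a theorem of Neumaier \cite{N89}. He stated without proof that the cutoff lies between $2486$ and $45374$ (see \cite[Section~6]{GKMS16}). The lower value is the true one. Let $E_{10}$ be the path on nine vertices with a leaf attached to its seventh vertex.

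\begin{theorem} \label{thm:fifth}
    For $\alpha = 1/5$, the largest order of an exceptional graph is $2486$. Up to switching, it is attained only by the disjoint union of $E_{10}$ and $2476$ isolated vertices.
\end{theorem}

The two parts of \cref{thm:main} come from the next two theorems. They show that exceptional graphs stay close to standard ones up to $\lambda = 3/\sqrt2$, and no further.

\begin{theorem} \label{thm:delete}
    There is an absolute constant $C$ such that, for every $\alpha \ge \alpha_0$, every admissible graph can be made standard by deleting at most $C$ vertices.
\end{theorem}

\begin{theorem} \label{thm:construct}
    Every open interval in $(3/\sqrt2, \infty)$ contains an algebraic integer $\lambda$ with the following properties.
    \begin{enumerate}[label=(\roman*)]
        \item Some Galois conjugate of $\lambda$ is less than $-\lambda$.
        \item For all sufficiently large $n$, there is an admissible graph $G$ of order $n$ such that $S(G) + I/\alpha$ has nullity at least $2^{\sqrt{\log_2 n}}$.
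    \end{enumerate}
\end{theorem}

In \cref{sec:main}, we derive the main theorem from \cref{thm:delete,thm:construct}. In \cref{sec:forb}, we relate exceptional graphs to minimal forbidden subgraphs and prove \cref{thm:finite,thm:fifth}. We prove \cref{thm:delete} in \cref{sec:delete} and \cref{thm:construct} in \cref{sec:construct}. \Cref{sec:open} contains a consequence for eigenvalue multiplicities and an open problem.

\section{Proof of main theorem} \label{sec:main}

Write $L(G) = \lambda I - A(G)$, so that
\[
    S(G) + I/\alpha = 2L(G) + J.
\]
By van Lint and Seidel \cite{vLS66}, there are $n$ equiangular lines with angle $\arccos\alpha$ in $\R^d$ if and only if this matrix is positive semidefinite of rank at most $d$ for some graph $G$ of order $n$. Switching preserves its spectrum. The following count is known \cite{JTYZZ21}, and we include the short proof.

\begin{proposition} \label{lem:standard}
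    The largest order of a standard graph $G$ for which $S(G) + I/\alpha$ has rank at most $d$ is $\Ns(d)$.
\end{proposition}

\begin{proof}
    Let $G$ have order $n$ and $\lambda_1(G) \le \lambda$, and let $c$ of its components have spectral radius $\lambda$. Both $L(G)$ and $J$ are positive semidefinite, so the kernel of $2L(G) + J$ is $\ker L(G) \cap \one^\perp$. By the Perron--Frobenius theorem, this kernel has dimension $\max(c-1, 0)$. If $c = 0$, then $n \le d$. Otherwise $k < \infty$, $c \le n/k$ and $n - c + 1 \le d$, which give $n \le k(d-1)/(k-1)$.

    The first bound is attained by $d$ isolated vertices. For the second, take $c = \floor{(d-1)/(k-1)}$ copies of a $k$-vertex graph with spectral radius $\lambda$, and $d - 1 - c(k-1)$ isolated vertices.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} assuming \cref{thm:delete,thm:construct}]
    Deleting vertices does not increase the rank of $S(G) + I/\alpha$. Hence (a) follows from \cref{thm:delete,lem:standard}.

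    For (b), take $\lambda$ from \cref{thm:construct}. If $\lambda$ were the spectral radius of a graph, all its conjugates would be eigenvalues of that graph and would lie in $[-\lambda, \lambda]$. So (i) gives $k(\lambda) = \infty$. Applying (ii) with $n = d + \lceil 2^{\sqrt{\log_2 d}} \rceil$ gives $n$ lines in $\R^d$.
\end{proof}

\section{Minimal forbidden subgraphs} \label{sec:forb}

We begin with four lemmas on admissible graphs. A bound on degrees after switching goes back to Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS18} (see also \cite{JTYZZ21}). We need explicit numbers, and obtain them from the projection argument of Balla \cite{B21}.

\begin{lemma} \label{lem:degree}
    Every admissible graph of order $n$ has a switching with maximum degree at most $8/\alpha^4$. If $\alpha = 1/5$ and $n \ge 2486$, the bound improves to $300$.
\end{lemma}

\begin{proof}
    Set $a = 1/\alpha$ and $b = a^2 - 1$. We may assume $n > 8b$, since otherwise there is nothing to prove. Let $\Gamma = S(G) + aI$ have eigenvalues $\theta_1 \ge \theta_2 \ge \dots \ge 0$. Switch so that $\theta_1$ has a nonnegative unit eigenvector $u$, and write $\Gamma = \theta_1 uu^\T + R$. Then $0 \preceq R \preceq \theta_2 I$, $R_{ii} \le a$, and $R_{ij} \le -1$ whenever $ij$ is an edge. So the degree of $i$ is at most $(R^2)_{ii} \le \theta_2 R_{ii} \le a\theta_2$. It remains to bound $\theta = \theta_2$, which we may assume is positive.

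    Let $v_1, \dots, v_n$ have Gram matrix $\Gamma$, and let $x$ be a unit eigenvector of $\sum_i v_iv_i^\T$ for $\theta$. Under the Frobenius inner product, the matrices $v_iv_i^\T$ have Gram matrix $bI + J$, whose inverse is $(I - J/(n+b))/b$. Projecting a symmetric matrix $Y$ onto their span gives
    \[
        b\|Y\|^2 \ge \sum_i (v_i^\T Y v_i)^2 - \frac{1}{n+b}\Big(\sum_i v_i^\T Y v_i\Big)^2.
    \]
    For $Y = (xv_j^\T + v_jx^\T)/2$ and $t_j = (x^\T v_j)^2$, this reads $b(a + t_j)/2 \ge \theta + bt_j - \theta^2t_j/(n+b)$. Since $\sum_j t_j = \theta$, averaging over $j$ yields
    \begin{equation} \label{eqn:theta}
        \theta(1 - \theta^2/n^2) \le ab/2.
    \end{equation}
    Now $2\theta^2 \le \tr\Gamma^2 = n(n+b) < 9n^2/8$. So \eqref{eqn:theta} gives $\theta \le 8ab/7$, and $a\theta \le 8a^4$. If $a = 5$ and $n \ge 2486$, then $\theta < 138$, and a second use of \eqref{eqn:theta} gives $\theta < 60.2$.
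\end{proof}

Call a vertex set $X$ \emph{heavy} if $\lambda_1(G[X]) > \lambda$. Say that two vertex sets \emph{touch} if they intersect or an edge joins them. The next lemma is a quantitative form of an argument from \cite{BDKS18,JP20}.

\begin{lemma} \label{lem:test}
    Let $G$ be admissible, and let $y$ be a nonnegative vector with $q = -y^\T L(G)y > 0$. Set $s = \one^\T y$. If a vertex set $W$ does not touch the support of $y$, then $W$ is not heavy and
    \[
        |W| \le \lambda(s^2/q - 2),
    \]
    with equality only if $W$ is independent. In particular, any two heavy sets touch.
\end{lemma}

\begin{proof}
    If $W$ were heavy, a combination of $y$ and a Perron vector of $G[W]$ with coordinate sum zero would make the form $L(G) + J/2$ negative. Next, suppose $W$ spans $e$ edges, and set $t = s/(2\lambda + |W|)$. Evaluating the same form at $y - t\one_W$ gives
    \[
        0 \le -q + t^2(\lambda|W| - 2e) + \frac{(s - t|W|)^2}{2} = -q + \frac{\lambda s^2}{2\lambda + |W|} - 2t^2e. \qedhere
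    \]
\end{proof}

\begin{lemma} \label{lem:weyl}
    Suppose that $L(G)$ has exactly one negative eigenvalue, and that some $y$ satisfies $L(G)y = \one$ and $\one^\T y \le -2$. Then $G$ is admissible, and $\ker L(G) \subseteq \ker(S(G) + I/\alpha)$.
\end{lemma}

\begin{proof}
    Write $L = L(G)$ and $b = \one^\T y = y^\T Ly$. Any vector has the form $x = cy + x'$ with $\one^\T x' = 0$, that is, $y^\T Lx' = 0$. As $L$ is not negative definite on any plane, $x'^\T Lx' \ge 0$. Hence $x^\T(L + J/2)x = c^2b(1 + b/2) + x'^\T Lx' \ge 0$. Finally, $\one$ is in the range of $L$, so $J$ vanishes on $\ker L$.
\end{proof}

\begin{lemma} \label{lem:nonstandard}
    A graph with spectral radius greater than $\lambda$, maximum degree $\Delta$ and order $n > 2(\Delta + \lambda^2)$ is not standard.
\end{lemma}

\begin{proof}
    Suppose that switching at $U$ gives spectral radius at most $\lambda$, and hence maximum degree at most $\lambda^2$. We may assume $1 \le |U| \le n/2$. A vertex of $U$ is adjacent to each vertex outside $U$ either before or after the switching. So $n/2 \le \Delta + \lambda^2$.
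\end{proof}

\subsection{Finiteness of exceptional graphs}

\begin{definition}[Minimal forbidden subgraph]
    A \emph{minimal forbidden subgraph} for $\lambda$ is a graph with spectral radius greater than $\lambda$ whose proper subgraphs all have spectral radius at most $\lambda$.
\end{definition}

\begin{theorem}[Jiang and Polyanskii {\cite[Theorem~1]{JP20}}] \label{thm:jp}
    There are finitely many minimal forbidden subgraphs for $\lambda$ if and only if $\lambda < \sqrt{2+\sqrt5}$ and $\lambda \notin \{\mu_2, \mu_3, \dots\}$.
\end{theorem}

They phrase this with subgraphs that need not be induced. The two forms are equivalent because adding edges does not decrease the spectral radius. Our observation is that every large minimal forbidden subgraph is itself exceptional.

\begin{lemma} \label{lem:minimal}
    If $H$ is a minimal forbidden subgraph for $\lambda$ of order $n \ge 2\lambda + 2$, then $\lambda_1(H) \le \lambda + 1/2$ and $H$ is admissible.
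\end{lemma}

\begin{proof}
    Let $x$ be a unit Perron vector of $H$, and choose a vertex $u$ with $x_u^2 \le 1/n$. Restricting $x$ to $H - u$ shows that
    \[
        \lambda \ge \lambda_1(H - u) \ge \lambda_1(H)\,\frac{1 - 2x_u^2}{1 - x_u^2} \ge \lambda_1(H)\,\frac{n-2}{n-1}.
    \]
    Thus $\lambda_1(H) - \lambda \le \lambda/(n-2) \le 1/2$.

    Write $L = L(H)$ and take any vector $y$. If $y$ or $-y$ is nonnegative, then $y^\T Ly \ge -\|y\|^2/2 \ge -(\one^\T y)^2/2$. Otherwise, the positive and negative parts $y_+$ and $y_-$ are supported on proper subgraphs, so
    \[
        y^\T Ly = y_+^\T Ly_+ + y_-^\T Ly_- + 2y_+^\T A(H)y_- \ge 0.
    \]
    Hence $L + J/2 \succeq 0$.
\end{proof}

\begin{proof}[Proof of \cref{thm:finite}]
    By \cref{thm:jp}, it suffices to show that the exceptional graphs are finite in number exactly when the minimal forbidden subgraphs are.

    By \cref{lem:minimal}, a large minimal forbidden subgraph is admissible and has maximum degree at most $(\lambda + 1/2)^2$. By \cref{lem:nonstandard}, it is exceptional if it is large enough.

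    Conversely, let $G$ be exceptional, switched so that its maximum degree is $\Delta \le 8/\alpha^4$. Since $\lambda_1(G) > \lambda$, it contains a minimal forbidden subgraph $H$, of order $h$ say. \Cref{lem:test}, applied to a unit Perron vector of $H$, bounds the order of $G$ by $(\Delta + 1)h + \lambda h/(\lambda_1(H) - \lambda)$. If there are finitely many choices of $H$, this is bounded.
\end{proof}

\subsection{Equiangular lines with fixed angle \texorpdfstring{$\arccos(1/5)$}{arccos(1/5)}}

Here $\lambda = 2$, and we use two classical facts. Every minimal forbidden subgraph for $2$ has at most $10$ vertices \cite{CDG82}. Every graph with spectral radius at least $2$ contains an extended Dynkin diagram $D$ \cite{S70}. The kernel of $L(D)$ is spanned by a positive integer vector $\delta$ with least entry $1$, and $\one^\T\delta$ is the Coxeter number. This number is $30$ for $\tilde E_8$, and at most $18$ for every other diagram on at most $9$ vertices.

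\begin{proof}[Proof of \cref{thm:fifth}]
    Let $\omega$ be the vector on $E_{10}$ with entries $30, 61, 93, 126, 160, 195, 231, 153, 76$ along the path and $115$ on the attached leaf. Then $L(E_{10})\omega = -\one$ and $\one^\T\omega = 1240$. Deleting the ninth vertex of the path leaves the Dynkin diagram $D_9$, so $L(E_{10})$ has exactly one negative eigenvalue. Add $2476$ isolated vertices, and let $y$ equal $-\omega$ on $E_{10}$ and $1/2$ elsewhere. Then $\one^\T y = -2$, so this graph is exceptional by \cref{lem:weyl,lem:nonstandard}.

    Now let $G$ be exceptional of order $n \ge 2486$, switched so that its maximum degree is at most $300$. We apply \cref{lem:test} four times.

    If some vertex has five neighbors, let $y$ equal $7$ on that vertex and $3$ on those five. Then $s = 22$ and $q \ge 22$, so $n \le 6 \cdot 301 + 40$, which is false. Hence the maximum degree is at most $4$.

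    Take a minimal forbidden subgraph of $G$. It is connected and properly contains an extended Dynkin diagram $D$. So $D$ has at most $9$ vertices, and some vertex $v$ outside $D$ has a neighbor in $D$. Let $h = \one^\T\delta$, and let $c \ge 1$ be the sum of $\delta$ over the neighbors of $v$ in $D$. For $y = 2\delta + c\one_v$ we have $s = 2h + c$ and $q = 2c^2$. Thus $n \le 50 + (1 + 2h/c)^2$, which forces $h/c > 18$. Therefore $D = \tilde E_8$ and $c = 1$, so $D$ and $v$ induce $E_{10}$.

    Suppose a vertex $u$ outside this $E_{10}$ has a neighbor in it. For $y = \omega + 15 \cdot \one_u$ we have $s = 1255$ and $q \ge 1240 + 900 - 450 = 1690$. Then $n \le 55 + 1864$, which is false.

    So $E_{10}$ is a component of $G$. Taking $y = \omega$ gives $n - 10 \le 2(1240 - 2) = 2476$. Equality must hold, and so the other vertices are isolated.
\end{proof}

\section{Deletion from exceptional graphs} \label{sec:delete}

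The number $3/\sqrt2$ enters through the following trees, which also govern the structure theorem of Woo and Neumaier \cite{WN07}. Like Ge and Liu \cite{GL25}, we reduce to graphs with few independent cycles.

\begin{lemma} \label{lem:fork}
    Form a tree from three paths of positive length starting at a common root by attaching two leaves to the far end of each path. Its spectral radius exceeds $3/\sqrt2$.
\end{lemma}

\begin{proof}
    Put $x = 3/\sqrt2$. Let $f = 2^{-i/2}$ on path vertices at distance $i$ from the root, and give each attached leaf the value of its neighbor divided by $x$. Then $Af = xf$ except at the three far ends, where $Af > xf$ because $2/x > 1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:delete}]
    Switch the admissible graph $G$ so that its maximum degree is at most $\Delta = \lceil 8/\alpha_0^4 \rceil$. We destroy all heavy sets by deleting at most $\Delta^6 + 2$ vertices. By \cref{lem:test}, at most one component is heavy, so we may assume that $G$ is connected.

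    Let $G_0$ be the $2$-core of $G$, obtained by repeatedly deleting vertices of degree at most $1$. Let $Z$ be the set of vertices with degree at least $3$ in $G_0$. If $Z$ is empty, then $G$ has at most one cycle, and deleting one vertex leaves a forest.

    Otherwise $G - Z$ is a forest, and we claim that $|Z| \le \Delta^6$. The edges of $G_0$ split into \emph{threads}, which are paths or cycles with ends in $Z$ and inner vertices of degree $2$ in $G_0$. The threads are the edges of a connected multigraph on $Z$, in which we measure distance. For $u \in Z$, leave $u$ along three different edges of $G_0$ and follow each thread to its end. At each end, take two neighbors in $G_0$ other than the previous vertex. Let $X_u$ be the set of all vertices visited.

    This describes a homomorphism from a tree in \cref{lem:fork} to $G[X_u]$ that is injective on each neighborhood. Closed walks at the root of the tree therefore map to distinct closed walks at $u$. So $\lambda_1(G[X_u]) > 3/\sqrt2 \ge \lambda$, and $X_u$ is heavy. Every thread that meets $X_u$ has an end within distance $2$ of $u$. Since $X_u$ and $X_{u'}$ touch, some thread meets both, so any $u, u' \in Z$ are within distance $5$. This proves the claim.

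    It remains to treat an induced forest. If it is heavy, root its trees, and choose a vertex $w$ whose subtree is heavy and minimal with this property. Delete $w$ and its parent, if there is one. Each remaining component either lies below $w$ or does not touch the subtree of $w$. By minimality and \cref{lem:test}, none of them is heavy.
\end{proof}

\section{Construction of exceptional graphs} \label{sec:construct}

Schildkraut \cite{S23} raises the multiplicity of a fixed second eigenvalue one step at a time, using $2$-lifts of graphs of large degree. We instead take a single lift of a sparse graph $B$, whose group is the space of quadratic polynomials on $\F_2^s$. Its characters give signed graphs. The $2^s$ point evaluations all have the same largest eigenvalue $\lambda$, and every other nontrivial character has a smaller one. The use of low-degree polynomials is inspired by the short code of Barak et al.\ \cite{BGHMRS15}. The use of long paths as weak edges follows Haiman, Schildkraut, Zhang and Zhao \cite{HSZZ22}.

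We quote two results. The \emph{caterpillar} $[r_0, \dots, r_t]$ is a path $v_0 \dots v_t$ with $r_i$ leaves attached to each $v_i$.

\begin{theorem}[Shearer \cite{S89}] \label{thm:shearer}
    For every $x \ge \sqrt{2+\sqrt5}$, there are nonnegative integers $r_0, r_1, \dots$ such that the spectral radius of $[r_0, \dots, r_t]$ increases to $x$ as $t \to \infty$.
\end{theorem}

\begin{theorem}[Gabber and Galil, see {\cite[Theorem~8.2]{HLW06}}] \label{thm:expander}
    For every $\nu \ge 1$, there are permutations $\pi_1, \dots, \pi_4$ of $\Omega = (\Z/\nu\Z)^2$ such that every $\psi \colon \Omega \to \R$ with sum zero satisfies
    \[
        \sum_{t=1}^4 \sum_{\omega \in \Omega} (\psi(\pi_t\omega) - \psi(\omega))^2 \ge (8 - 5\sqrt2) \sum_{\omega \in \Omega} \psi(\omega)^2.
    \]
\end{theorem}

\subsection{Eliminating paths}

For $x > 2$, define $z > 1$ by $x = z + 1/z$. Note that $x > 3/\sqrt2$ if and only if $z > \sqrt2$. The path on $m$ vertices has characteristic polynomial $p_m(x) = (z^{m+1} - z^{-m-1})/(z - z^{-1})$. Set $c_m = p_{m-1}/p_m$. Then $1/z - c_m = z^{-m-1}/p_m > 0$, and consequently
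\begin{equation} \label{eqn:path}
    p_m > zp_{m-1}, \qquad p_m \ge z^m, \qquad 0 < 1/z - c_m \le z^{-2m-1}.
\end{equation}

Let $A$ be a signed adjacency matrix. Suppose a path with $m$ inner vertices, all of degree $2$, joins $u$ to $u'$, and the product of its signs is $\sigma$. The block of $xI - A$ on the inner vertices is positive definite. To \emph{eliminate} the path is to take the Schur complement of this block. This subtracts $c_m$ from the diagonal entries at $u$ and $u'$, and $\sigma/p_m$ from the two entries between them. Eliminating a pendant path on $m$ vertices at $u$ subtracts $c_m$ from the diagonal entry at $u$. Elimination preserves the numbers of negative and of zero eigenvalues, and it restricts kernel vectors to kernel vectors.

\subsection{The base graph}

Fix real numbers $3/\sqrt2 < x_- < x_+$. We will find $\lambda$ in $(x_-, x_+)$.

\begin{lemma} \label{lem:core}
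    There is a connected bipartite graph $K$ with edges $e_1, \dots, e_4$ and distinct vertices $v, w, w'$ and $u_i, u_i'$ for $i \in \F_2^2$, all in one color class, such that the following hold.
    \begin{enumerate}[label=(\roman*)]
        \item Deleting $e_1, \dots, e_4$ leaves $K$ connected.
        \item For each $i' \in \F_2^2$, some automorphism of $K$ sends $u_i$ to $u_{i+i'}$ and $u_i'$ to $u_{i+i'}'$ for all $i$, and fixes $v, w, w'$ and the ends of $e_1, \dots, e_4$.
        \item Let $D$ be the diagonal matrix with entry $2$ at $v$, entry $1$ at the other ten named vertices, and $0$ elsewhere. Then
        \[
            L_\infty(x) = xI - A(K) - D/z
        \]
        has a negative eigenvalue at $x = x_-$ and is positive definite at $x = x_+$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Choose $x_0 \in (x_-, x_+)$. In the sequence that \cref{thm:shearer} gives for $x_0$, take a caterpillar $T = [r_0, \dots, r_t]$ with $\lambda_1(T) > x_-$.

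    Subdivide one edge of $K_{3,3}$ six times, and attach a leaf to each new vertex. Four edges lie outside a spanning tree of this graph. Call four of the leaves $v, w, w', r$. Make each of the other two the root of a binary tree of depth two. Label the leaves of these trees $u_i$ and $u_i'$ respectively, so that siblings share the first coordinate of $i$. The resulting graph $K_0$ has maximum degree $3$.

    To get $K$, subdivide every edge of $K_0$ by $m$ vertices, where $m$ is odd, and identify $r$ with the vertex $v_t$ of $T$. Pick $e_1, \dots, e_4$ on the four subdivided edges outside the spanning tree. Then (i) holds, and automorphisms of the two binary trees give (ii). Since $K$ contains $T$, the matrix $L_\infty(x_-)$ has a negative eigenvalue.

    In $L_\infty(x_+)$, eliminate the subdividing paths and let $m \to \infty$. The limit is block diagonal. Each vertex of $K_0$ other than $r$ forms a block whose entry is at least $x_+ - 3/z = z - 2/z > 0$. The remaining block is $x_+I - A(T)$ with $1/z$ subtracted at $v_t$. It is a limit of Schur complements of matrices $x_+I - A(T')$, where $T'$ is $T$ with a pendant path at $v_t$. Each $T'$ lies in a later caterpillar of the sequence, so this block is at least $(x_+ - x_0)I$. Hence (iii) holds for large $m$.
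\end{proof}

Fix such a $K$. The least eigenvalue of $L_\infty(x)$ is continuous and strictly increasing in $x$, so it vanishes at a unique $\rho \in (x_-, x_+)$. By the Perron--Frobenius theorem, the kernel of $L_\infty(\rho)$ is spanned by a positive unit vector $f_\infty$.

For a large integer $j$, set
\[
    m_1 = 2j^2 + 1, \qquad m_2 = 4j^2, \qquad m_3 = 2^j - 1.
\]
Form the graph $B$ by adding the following to $K$:
\begin{itemize}
    \item for each $i \in \F_2^2$, a path from $u_i$ to $u_i'$ with $m_1$ inner vertices, called \emph{route $i$};
    \item a path from $w$ to $w'$ with $m_2$ inner vertices, called the \emph{odd route};
    \item two pendant paths at $v$, each on $m_3$ vertices.
\end{itemize}
A route is made \emph{negative} by giving its first edge the sign $-1$. Let $B^-$ be the signing of $B$ in which route $(0,0)$ and the odd route are negative. Let $B'$ be the signing in which only route $(0,0)$ is negative. Denote the largest eigenvalues of $B^-$, $B'$ and $B$ by $\lambda$, $\lambda'$ and $\lambda^+$ respectively. This defines the number $\lambda$ of \cref{thm:construct}. Until the last proof of this section, limits are taken as $j \to \infty$, and implied constants depend only on $K$.

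For any of these three signings, eliminating all the added paths from $xI - A$ leaves a matrix on $V(K)$ of the form
\[
    M(x) = L_j(x) - W(x).
\]
Here $L_j(x)$ is $xI - A(K)$ with $c_{m_1}$ subtracted at each $u_i$ and $u_i'$, $c_{m_2}$ at $w$ and $w'$, and $2c_{m_3}$ at $v$. The symmetric matrix $W(x)$ has entries $\pm1/p_{m_1}$ at the pairs $u_iu_i'$ and $\pm1/p_{m_2}$ at $ww'$, according to the signs of the routes, and is zero elsewhere. By \eqref{eqn:path}, both $L_j(x)$ and $M(x)$ tend to $L_\infty(x)$, locally uniformly in $x > 2$. Set
\[
    \eps = 1/p_{m_1}(\lambda), \qquad \eps' = 1/p_{m_2}(\lambda).
\]

\begin{lemma} \label{lem:base}
    There is a constant $\delta > 0$ such that the following hold for large $j$.
    \begin{enumerate}[label=(\roman*)]
        \item For each of $B^-$, $B'$ and $B$, the largest eigenvalue tends to $\rho$ and has an eigenvector that is positive on $K$. All other eigenvalues are at most $\rho - \delta$.
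        \item We have $\eps \le 2^{-j^2}$ and $\eps'/\eps \to 0$.
        \item We have $\lambda < \lambda'$ and $\lambda < \lambda^+ \le \lambda + 2\eps$.
        \item The number $-\lambda'$ is an eigenvalue of $B^-$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For every small $\delta > 0$, the matrix $L_\infty(\rho + \delta)$ is positive definite, and $L_\infty(\rho - \delta)$ is nonsingular with exactly one negative eigenvalue. The same holds for $M(\rho \pm \delta)$ when $j$ is large, which gives the claims on eigenvalues in (i). The top eigenvector, restricted to $K$ and normalized, tends to $f_\infty$ up to sign. Since $\lambda > 3/\sqrt2$ for large $j$, (ii) follows from \eqref{eqn:path}.

    Write $M^-$, $M'$ and $M^+$ for the three matrices $M$. Then $M^-(\lambda)$ is positive semidefinite and has a positive kernel vector $\phi$. Both $M^-(\lambda) - M'(\lambda)$ and $M^-(\lambda) - M^+(\lambda)$ are nonzero and entrywise nonnegative. So the forms $M'(\lambda)$ and $M^+(\lambda)$ are negative at $\phi$, which gives $\lambda', \lambda^+ > \lambda$. The second difference has norm $2\eps$. Moreover $M^+(\lambda + t) \succeq M^+(\lambda) + tI$ for $t \ge 0$, because the inverses of the eliminated blocks decrease with $x$. Hence $M^+(\lambda + 2\eps) \succeq 0$, proving (iii).

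    Since $m_1$ is odd and $m_2$ is even, removing the first edge of the odd route makes $B$ bipartite, with both ends of that edge in one class. Conjugating by the diagonal sign matrix of this bipartition turns $A(B^-)$ into $-A(B')$. This proves (iv).
\end{proof}

\subsection{Galois conjugates}

The two pendant paths at $v$ are there to force the next lemma, through an argument of Eisenstein type.

\begin{lemma} \label{lem:conjugate}
    For large $j$, the numbers $\lambda$ and $-\lambda'$ are Galois conjugate.
\end{lemma}

\begin{proof}
    Write $m = m_3$. Consider either $B^-$ or $B'$, and let $\theta$ be its largest eigenvalue. Let $g$ be the characteristic polynomial of the signed graph left after deleting the two pendant paths, and let $h$ be the one left after also deleting $v$. They are monic integer polynomials of degrees $n_0$ and $n_0 - 1$, where $n_0 = O(j^2)$. The whole signed graph has characteristic polynomial $p_mP$, where
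    \[
        P = gp_m - 2hp_{m-1}.
    \]

    We first show that $\theta$ has degree greater than $2n_0$. We have $h(\theta) \ne 0$, since otherwise extension by zero would give a top eigenvector vanishing at $v$, against \cref{lem:base}(i). Consider the integer polynomial
    \[
        Q = g^2 - 2xgh + 4h^2 = (g - 2h/z)(g - 2hz).
    \]
    At $x = \theta$ we have $g = 2c_mh$. So \eqref{eqn:path} and $z > \sqrt2$ give $0 < Q(\theta) \le 4h(\theta)^2\,2^{-m}$. The maximum degree of $B$ is bounded, so the roots of $g$ and $h$ and the conjugates of $\theta$ lie in a fixed interval. On that interval, $|h|$ and $|Q|$ are at most $2^{O(n_0)}$. The norm of $Q(\theta)$ is a nonzero integer, and so $1 \le 2^{-m + O(n_0\deg\theta)}$. Hence $\deg\theta = \Omega(2^j/j^2)$, which exceeds $2n_0$ for large $j$.

    Next we reduce modulo $4$. Expanding along the middle vertex of a path gives
    \[
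        p_{2n+1} = xp_n^2 - 2p_np_{n-1}.
    \]
    By induction, $p_n \equiv x^n \pmod 2$ whenever $n + 1$ is a power of $2$. Taking $n = 2^{j-1} - 1$ in the same identity shows that $p_m$ is divisible by $x^n$ modulo $4$.

    Now let $g, h, P$ belong to $B^-$. Both $\lambda$ and $-\lambda'$ are roots of $P$, because the roots of $p_m$ lie in $(-2, 2)$. Suppose they are not conjugate. Then $P = P_1P_2$, where $P_1$ and $P_2$ are monic integer polynomials of degree greater than $2n_0$. Since $P \equiv x^mg \pmod 2$, both factors are divisible by $x^{n_0+1}$ modulo $2$. So $P$ is divisible by $x^{n_0+1}$ modulo $4$. The same is true of $p_m$, as $n > n_0$. It follows that $hp_{m-1}$ is divisible by $x^{n_0+1}$ modulo $2$. This is impossible, because $p_{m-1}(0) = \pm1$ and $h$ is monic of degree $n_0 - 1$.
\end{proof}

\subsection{The lift}

Let $s \ge 1$, and let $\nu$ be a positive multiple of $2^{s+1}$. Let $\Q$ be the $\F_2$-vector space of functions $\F_2^s \to \F_2$ given by polynomials of degree at most $2$. It has dimension $1 + s(s+1)/2$, and it is spanned by products of two affine functions. Take $\Omega$ and $\pi_1, \dots, \pi_4$ from \cref{thm:expander}. Assign to each $\omega \in \Omega$ an ordered pair $(\ell_\omega, \ell_\omega')$ of affine functions on $\F_2^s$, using each of the $4^{s+1}$ pairs equally often.

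Define a graph $G$ on $V(B) \times \Omega \times \Q$ as follows. Orient the edges of $B$ arbitrarily. For each edge $yy'$, join every $(y, \omega, q)$ to $(y', \omega', q')$, where
\[
    (\omega', q') = \begin{cases}
        (\pi_t\omega, q) & \text{if } yy' = e_t, \\
        (\omega, q + (\ell_\omega + i_1)(\ell_\omega' + i_2)) & \text{if } yy' \text{ is the first edge of route } (i_1, i_2), \\
        (\omega, q + 1) & \text{if } yy' \text{ is the first edge of the odd route}, \\
        (\omega, q) & \text{otherwise}.
    \end{cases}
\]
Thus $G$ is a lift of $B$ with $R = \nu^2|\Q|$ sheets.

\begin{lemma} \label{lem:lift}
    For all large $j$, and for all $s$ and $\nu$ as above, $L(G) = \lambda I - A(G)$ has exactly one negative eigenvalue and has nullity $2^s$.
\end{lemma}

\begin{proof}
    Decompose functions on $V(G)$ according to the characters $q \mapsto (-1)^{\chi(q)}$, where $\chi \colon \Q \to \F_2$ is linear. Then $A(G)$ splits into signed adjacency matrices $A_\chi$ on $V(B) \times \Omega$. The signed graph of $A_\chi$ consists of one copy of $B$ for each $\omega$, with the edges $e_t$ rerouted by $\pi_t$. In copy $\omega$, route $i$ has sign $(-1)^{\chi((\ell_\omega + i_1)(\ell_\omega' + i_2))}$, and the odd route has sign $(-1)^{\chi(1)}$.

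    Eliminating the added paths from $\lambda I - A_\chi$ leaves a matrix $\tilde L - W_\chi$ on $V(K) \times \Omega$. Here $\tilde L$ is the lift of $L_j(\lambda)$ to the corresponding lift $\tilde K$ of $K$, and does not depend on $\chi$. The matrix $W_\chi$ records the routes and has norm $\eps$.

    Let $\eta$ be the least eigenvalue of $L_j(\lambda)$, with positive unit eigenvector $f$. Then $f \to f_\infty$, so the entries of $f$ are bounded away from $0$. By \cref{lem:core}(ii), the product $\tau = f(u_i)f(u_i')$ does not depend on $i$. Evaluating the positive semidefinite form $M^-(\lambda)$ at $f$, where three of the four routes are positive, gives
    \begin{equation} \label{eqn:eta}
        \eta \ge 2\eps\tau(3 - 1) - 2\eps'f(w)f(w') \ge 4\eps\tau - \eps' > 0.
    \end{equation}
    Let $\tilde f(y, \omega) = f(y)$ and $F = \tilde f/\nu$. Then $F$ is a unit vector with $\tilde LF = \eta F$.

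    We claim that there is a constant $\gamma > 0$, independent of $j$, $s$ and $\nu$, such that
    \begin{equation} \label{eqn:gap}
        \phi^\T(\tilde L - \eta I)\phi \ge \gamma\|\phi\|^2 \quad\text{for all } \phi \perp F.
    \end{equation}
    Write $\phi = \tilde f\psi$ pointwise. The left side equals $\sum \tilde f(a)\tilde f(b)(\psi(a) - \psi(b))^2$, summed over the edges $ab$ of $\tilde K$. So it is at least a constant times $\mathcal{E} = \sum(\psi(a) - \psi(b))^2$. By \cref{lem:core}(i), we have $\sum_\omega(\psi(y, \omega) - \psi(v, \omega))^2 = O(\mathcal{E})$ for each $y \in V(K)$. Passing through $e_t$ then gives $\sum_\omega(\psi(v, \pi_t\omega) - \psi(v, \omega))^2 = O(\mathcal{E})$. By \cref{thm:expander}, $\|\psi - c\|^2 = O(\mathcal{E})$, where $c$ is the mean of $\psi(v, \cdot)$. Finally, $\|\phi\| \le \|\phi - c\tilde f\| \le \|\psi - c\|$, which proves the claim.

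    Take $j$ so large that $\eps \le \gamma/4$. By \eqref{eqn:eta} and \eqref{eqn:gap}, the form $\tilde L - W_\chi$ is positive definite on $F^\perp$. So \emph{each $A_\chi$ has at most one eigenvalue that is at least $\lambda$}. Moreover, if a unit vector $\phi$ has a component of norm $t$ orthogonal to $F$, then
    \begin{equation} \label{eqn:perturb}
        \phi^\T(\tilde L - W_\chi)\phi \ge \eta - F^\T W_\chi F + (\gamma - 2\eps)t^2 - 2\eps t \ge \eta - F^\T W_\chi F - 2\eps^2/\gamma.
    \end{equation}
    We now distinguish three cases by the rank $r$ of the symmetric bilinear form $(\ell, \ell') \mapsto \chi(\ell\ell')$ on affine functions.

    \emph{Case $r = 0$.} Here $\chi = 0$. The matrix $A_0$ is a lift of $A(B)$, so it has the eigenvalue $\lambda^+ > \lambda$.

    \emph{Case $r = 1$.} Here $\chi(\ell\ell') = \varphi(\ell)\varphi(\ell')$ for a nonzero linear functional $\varphi$. Choose $\ell$ with $\varphi(\ell) = 1$. The identity $\ell \cdot \ell = \ell \cdot 1$ gives $\varphi(1) = 1$. So $\varphi$, and hence $\chi$, is evaluation at a point of $\F_2^s$. Conversely, each of the $2^s$ evaluations has $r = 1$. For such $\chi$, in every copy $\omega$, the odd route and exactly one of the other four routes are negative. Apply in each copy an automorphism from \cref{lem:core}(ii) that moves this route to $(0,0)$. These automorphisms fix the ends of $e_1, \dots, e_4$, so together they identify the signed graph with a lift of $B^-$. Hence $A_\chi$ has the eigenvalue $\lambda$.

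    \emph{Case $r \ge 2$.} For each $i$, the pair $(\ell_\omega + i_1, \ell_\omega' + i_2)$ is uniformly distributed as $\omega$ varies. The average sign of route $i$ is therefore the average of $(-1)^{\chi(\ell\ell')}$ over all pairs, which is $2^{-r} \le 1/4$. So $F^\T W_\chi F \le 2\eps\tau + \eps'$. By \eqref{eqn:eta} and \eqref{eqn:perturb}, the least eigenvalue of $\tilde L - W_\chi$ is at least $2\eps\tau - 2\eps' - 2\eps^2/\gamma$. This is positive for large $j$ by \cref{lem:base}(ii), so all eigenvalues of $A_\chi$ are less than $\lambda$.
\end{proof}

\begin{proof}[Proof of \cref{thm:construct}]
    Take $j$ large. Then $\lambda \in (x_-, x_+)$, and its conjugate $-\lambda'$ is less than $-\lambda$ by \cref{lem:base,lem:conjugate}. This proves (i).

    By \cref{lem:base}, the matrix $L(B)$ is invertible. Its only negative eigenvalue is $\lambda - \lambda^+ \ge -2\eps$, and its other eigenvalues are at least $\delta/2$. A nonnegative unit vector has coordinate sum at least $1$. So the vector $y_B = L(B)^{-1}\one$ satisfies
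    \[
        \one^\T y_B \le -\frac{1}{2\eps} + \frac{2|V(B)|}{\delta} \le -2^{j^2-1} + O(2^j) \le -1.
    \]
    From now on, $j$ is fixed.

    Let $G'$ be $G$ together with $t$ isolated vertices, where $0 \le t \le \lambda(R - 2)$. Let $y$ be the lift of $y_B$ on $G$, and $1/\lambda$ on the isolated vertices. Then $L(G')y = \one$ and $\one^\T y \le -R + t/\lambda \le -2$. By \cref{lem:lift,lem:weyl}, the graph $G'$ is admissible and $S(G') + I/\alpha$ has nullity at least $2^s$.

    Given a large $n$, set $s = \lceil\sqrt{\log_2 n}\,\rceil$ and $R_0 = 4^{s+1}|\Q| = n^{1/2 + o(1)}$. Taking $\nu = 2^{s+1}b$ gives $R = R_0b^2$. Choose the largest integer $b$ with $|V(B)|R \le n$, and set $t = n - |V(B)|R$. As $n \to \infty$, we have $b \to \infty$ and $t < |V(B)|R_0(2b+1) = o(R)$. So this $t$ is allowed, and $G'$ has order $n$. This proves (ii).
\end{proof}

\section{Concluding remarks} \label{sec:open}

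\subsection{Second eigenvalue multiplicity}

Jiang et al.\ \cite[Question~6.4]{JTYZZ21} asked how large the multiplicity of a fixed number $\lambda$ can be as the second eigenvalue of a connected graph of bounded degree. Ge and Liu \cite{GL25} proved that it is bounded when $\lambda < 3/\sqrt2$. Their range cannot be enlarged to any longer interval. Indeed, the graph $G$ of \cref{lem:lift} has the same maximum degree as $B$, and it is connected because each of its components has the eigenvalue $\lambda^+$. So for a dense set of $\lambda > 3/\sqrt2$, the multiplicity is at least $2^{\sqrt{\log_2 n}}$ for infinitely many orders $n$.

\subsection{Growth near the threshold}

We have not determined the growth of $N_\alpha(d) - d$ for the angles in \cref{thm:main}(b). Our lower bound comes from the dimension of $\Q$ being quadratic in $s$. A space of dimension $O(s)$ with the same properties would give a power of $d$.

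\begin{problem}
    Are there $\alpha$ arbitrarily close to $\alpha_0$ with $k(\lambda) = \infty$ for which $N_\alpha(d) \ge d + d^c$ for some $c = c(\alpha) > 0$ and all large $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{B21} I. Balla. Equiangular lines via matrix projection. arXiv:2110.15842.

\bibitem{BDKS18} I. Balla, F. Dr\"axler, P. Keevash, and B. Sudakov. Equiangular lines and spherical codes in Euclidean space. \emph{Invent. Math.} 211 (2018), 179--212.

\bibitem{BGHMRS15} B. Barak, P. Gopalan, J. H\aa stad, R. Meka, P. Raghavendra, and D. Steurer. Making the long code shorter. \emph{SIAM J. Comput.} 44 (2015), 1287--1324.

\bibitem{CKLY22} M.-Y. Cao, J. H. Koolen, Y.-C. R. Lin, and W.-H. Yu. The Lemmens--Seidel conjecture and forbidden subgraphs. \emph{J. Combin. Theory Ser. A} 185 (2022), 105538.

\bibitem{CDG82} D. Cvetkovi\'c, M. Doob, and I. Gutman. On graphs whose spectral radius does not exceed $(2+\sqrt5)^{1/2}$. \emph{Ars Combin.} 14 (1982), 225--239.

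\bibitem{DLY26} V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu. Real equiangular lines in dimensions 18--20 and sharp fixed-angle bounds. arXiv:2611.34855.

\bibitem{GL25} C. Ge and S. Liu. Equiangular lines via nodal domains. arXiv:2507.09511.

\bibitem{GJTW26} T. Gossett, Z. Jiang, A. Teets, and Z. Wellner. Classification of equiangular lines with fixed angle $\arccos(1/(1+2\sqrt2))$. arXiv:2603.02469.

\bibitem{GKMS16} G. Greaves, J. H. Koolen, A. Munemasa, and F. Sz\"oll\H{o}si. Equiangular lines in Euclidean spaces. \emph{J. Combin. Theory Ser. A} 138 (2016), 208--235. Section numbering as in arXiv:1403.2155.

\bibitem{HSZZ22} M. Haiman, C. Schildkraut, S. Zhang, and Y. Zhao. Graphs with high second eigenvalue multiplicity. \emph{Bull. Lond. Math. Soc.} 54 (2022), 1630--1652.

\bibitem{HLW06} S. Hoory, N. Linial, and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

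\bibitem{JP20} Z. Jiang and A. Polyanskii. Forbidden subgraphs for graphs of bounded spectral radius, with applications to equiangular lines. \emph{Israel J. Math.} 236 (2020), 393--421.

\bibitem{JTYZZ21} Z. Jiang, J. Tidor, Y. Yao, S. Zhang, and Y. Zhao. Equiangular lines with a fixed angle. \emph{Ann. of Math.} 194 (2021), 729--743.

\bibitem{LS73} P. W. H. Lemmens and J. J. Seidel. Equiangular lines. \emph{J. Algebra} 24 (1973), 494--512.

\bibitem{vLS66} J. H. van Lint and J. J. Seidel. Equilateral point sets in elliptic geometry. \emph{Indag. Math.} 28 (1966), 335--348.

\bibitem{N89} A. Neumaier. Graph representations, two-distance sets, and equiangular lines. \emph{Linear Algebra Appl.} 114/115 (1989), 141--156.

\bibitem{S23} C. Schildkraut. Equiangular lines and large multiplicity of fixed second eigenvalue. arXiv:2302.12230.

\bibitem{S89} J. B. Shearer. On the distribution of the maximum eigenvalue of graphs. \emph{Linear Algebra Appl.} 114/115 (1989), 17--20.

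\bibitem{S70} J. H. Smith. Some properties of the spectrum of a graph. In \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 403--406.

\bibitem{WN07} R. Woo and A. Neumaier. On graphs whose spectral radius is bounded by $\frac32\sqrt2$. \emph{Graphs Combin.} 23 (2007), 713--726.

\end{thebibliography}

\end{document}
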